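\documentclass[12pt]{amsart}
\calclayout
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\u}{{\mathsf{u}}}
\newcommand{\A}{{\mathsf{A}}}
\newcommand{\jj}{{\mathsf{j}}}
\newcommand{\Hex}{H_{0,\mathrm{ex}}}
\newcommand{\Aex}{A_{0,\mathrm{ex}}}
\newcommand{\Hsh}{H_{\mathrm{sh}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}\ }

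\title[The superheating field with rough pinning]{The superheating field of the three-dimensional Ginzburg--Landau model with rough pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional magnetic Ginzburg--Landau energy with a pinning term that is only assumed to be measurable, with values in $[b,1]$. Let $\gamma_*(b)\in(0,1)$ be the optimal De Giorgi--Nash H\"older exponent for scalar coefficients with values in $[b,1]$. We prove that, for applied fields up to $c\,\ep^{-\gamma_*(b)}$, there is exactly one vortexless local minimizer modulo gauge transformations. The exponent is sharp: for every $\alpha>\gamma_*(b)$, suitable pinning terms admit no vortexless local minimizer at some field below $\ep^{-\alpha}$. Along a sequence $\ep\to0$, this happens for a generic pinning term. Thus the superheating field of a pinned sample need not have order $\ep^{-1}$. Under the small-BMO assumption used by Rom\'an, which provides an $L^{p_0}$ estimate, we also raise the exponent in his existence theorem from $\min\{\frac14,\frac13-\frac1{p_0}\}$ to $1-\frac3{p_0}$.
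\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A type-II superconductor in a weak magnetic field carries a screening current and contains no vortices. This is the Meissner state. In the Ginzburg--Landau model, with $\ep$ the inverse of the Ginzburg--Landau parameter, it minimizes the energy up to the first critical field, which has order $|\log\ep|$. It remains a local minimizer up to a much larger intensity, the \emph{superheating field}. For a homogeneous sample the expected order of this field is $\ep^{-1}$ \cite{Ch}, the intensity at which the screening current reaches the largest value that the material can carry.

Inhomogeneities deflect the current and may concentrate it. In this paper we determine how far this effect can lower the superheating field. The answer is given by a classical quantity from the regularity theory of linear elliptic equations.

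\subsection{The model}

Let $\Omega\subset\R^3$ be a bounded simply connected domain of class $C^2$. Fix $b\in(0,1)$, and let $\PP_b$ be the set of measurable functions $a:\Omega\to[b,1]$. For a pinning term $a\in\PP_b$, which may depend on $\ep$, the energy is
$$
GL_\ep(\u,\A)=\frac12\int_\Omega\Big(|\nabla_\A\u|^2+\frac1{2\ep^2}(a-|\u|^2)^2\Big)+\frac12\int_{\R^3}|\curl\A-h\Hex|^2 .
$$
Here $\nabla_\A=\nabla-i\A$, the number $h\geq0$ is the intensity of the applied field, and $\Hex\in L^\infty(\R^3,\R^3)$ is a fixed divergence-free field. We write $\Hex=\curl\Aex$, where $\Aex\in H^1_\loc$ is in the Coulomb gauge in $\Omega$, that is, it is divergence free in $\Omega$ and tangent to $\partial\Omega$. The configuration space is
$$
H^1(\Omega,\C)\times[h\Aex+H_{\curl}],\qquad H_{\curl}=\{A\in H^1_\loc(\R^3,\R^3)\mid\curl A\in L^2\}.
$$
Local minimality refers to the seminorm $\|\u\|_{H^1(\Omega)}+\|\A\|_{H^1(\Omega)}+\|\curl\A\|_{L^2(\R^3)}$ on differences. The energy is invariant under the gauge transformations $(\u,\A)\to(\u e^{i\Phi},\A+\nabla\Phi)$.

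We call a critical point \emph{vortexless} if $\u$ has no zero in $\overline\Omega$. No quantitative lower bound on $|\u|$ is required. The superheating field is
$$
\Hsh(\ep,a)=\inf\{h\geq0\mid GL_\ep\text{ has no vortexless local minimizer}\}.
$$

Let $\rho$ be the positive solution of $-\ep^2\Delta\rho=\rho(a-\rho^2)$ in $\Omega$ with Neumann boundary condition. It satisfies $b\leq\rho^2\leq1$ and $|\nabla\rho|\leq C/\ep$ \cite[Proposition 2.1]{R26}. For a weight $\sigma$, the \emph{London field} $J_\sigma$ is the minimizer of
$$
\int_\Omega\sigma|J|^2+\int_{\R^3}|\curl J-\Hex|^2;
$$
see Section~\ref{sec:london}. Up to a gauge transformation, $(\rho,hJ_{\rho^2})$ is the approximate Meissner state of \cite{R26}.

\subsection{Earlier work}

For $a\equiv1$, vortexless local minimizers far above the first critical field were constructed by Serfaty \cite{Se} in two dimensions, and by Rom\'an \cite{R19} in three dimensions for $h=o(\ep^{-1/3})$. The regime $h\sim\ep^{-1}$ of the homogeneous model was studied by Bonnet, Chapman, and Monneau \cite{BCM} in two dimensions. In three dimensions, Bates and Pan \cite{BP} analyzed the limiting system, and Pan \cite{Pan} proved convergence to it when the tangential magnetic field is prescribed on $\partial\Omega$.

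With pinning, D\'iaz-Vera and Rom\'an \cite{DR} reached $h=o(\ep^{-1/2})$ in two dimensions. The work closest to ours is that of Rom\'an \cite{R26}, in three dimensions. He assumes that $\rho^2$ has small BMO seminorm. By \cite{BW}, this gives, for some $p_0>3$ and some $\Lambda$ independent of $\ep$,
\begin{equation}\label{Lp}
\|\nabla\phi\|_{L^{p_0}(\Omega)}\leq\Lambda\|F\|_{L^{p_0}(\Omega)}\quad\text{whenever}\quad\int_\Omega\rho^2(\nabla\phi-F)\cdot\nabla\xi=0\quad\forall\xi\in H^1(\Omega).
\end{equation}
He then constructs a vortexless local minimizer for $h\leq\ep^{-\alpha}$ with $\alpha<\min\{\frac14,\frac13-\frac1{p_0}\}$. For $\alpha<1-\frac3{p_0}$, he proves uniqueness among local minimizers whose free energy relative to the Meissner state is at most a small multiple of $\ep$. He suggests that $1-\frac3{p_0}$ should also be the threshold for existence, and points to $\ep^{-1}$ as the expected order of the superheating field. The later paper \cite{DRY} concerns global minimizers below the first critical field, under logarithmic bounds on $\nabla\rho$.

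\subsection{Main results}

We write $[F]_{x,r}=r^{-3/2}\|F\|_{L^2(B_r(x))}$, where $F$ is extended by zero outside its domain, and $[F]_r=[F]_{0,r}$. A function $w$ is \emph{$\sigma$-harmonic} if $\diver(\sigma\nabla w)=0$. For $0<\lambda\leq1$ let
$$
\Theta(\lambda)=\sup\frac{[\nabla w]_\lambda}{[\nabla w]_1},
$$
the supremum being over all measurable $\sigma:B_1\to[b,1]$ and all nonconstant $\sigma$-harmonic $w\in H^1(B_1)$, with $B_1\subset\R^3$. Set
$$
\gamma_*=\gamma_*(b)=\sup\Big\{\gamma\ \Big|\ \sup_{0<\lambda\leq1}\lambda^{1-\gamma}\Theta(\lambda)<\infty\Big\}.
$$
By Caccioppoli's inequality and Morrey's lemma, $\gamma_*$ is the supremum of the exponents $\gamma$ for which $\|w\|_{C^{0,\gamma}(B_{1/2})}\leq C\|w\|_{L^2(B_1)}$ holds for all such $\sigma$ and $w$. It is the optimal De Giorgi--Nash exponent for scalar coefficients. We check in Section~\ref{sec:theta} that
\begin{equation}\label{gammabounds}
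\max\big\{e^{-C/\sqrt b},\,1-5(1-b)\big\}\leq\gamma_*(b)\leq\tfrac4\pi\arctan\sqrt b<1 .
\end{equation}

Unless otherwise stated, constants depend only on $\Omega$, $\Hex$, and $b$. Our first result requires no assumption on the pinning term.

\begin{theorem}\label{thm:existence}
Let $\gamma=\gamma_*(b)$. There exist $c_0,\ep_0>0$ such that, if $\ep<\ep_0$, $a\in\PP_b$, and $\de:=\ep^\gamma h\leq c_0$, then $GL_\ep$ has a vortexless local minimizer $(\rho\eta,Q)$, with $\eta$ real, which satisfies:
\begin{enumerate}
\item[\textbf{(a)}] $0\leq1-\eta\leq C\de^2$ and $\ep|Q|\leq C\de$ in $\Omega$.
\item[\textbf{(b)}] $\|Q-hJ_{\rho^2}\|_{L^2(\Omega)}+\|\curl(Q-hJ_{\rho^2})\|_{L^2(\R^3)}\leq C\de^2h$.
\item[\textbf{(c)}] $\int_\Omega\big(|\nabla\eta|^2+\ep^{-2}(1-\eta)^2\big)\leq C\de^2h^2$ and
$$
0\leq GL_\ep(\rho,hJ_{\rho^2})-GL_\ep(\rho\eta,Q)\leq C\de^2h^2 .
$$
\end{enumerate}
If \eqref{Lp} holds for some $p_0>3$, then the same is true with $\gamma=1-\frac3{p_0}$, with constants depending also on $p_0$ and $\Lambda$.
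\end{theorem}

The second result gives uniqueness without any bound on the energy.

\begin{theorem}\label{thm:uniqueness}
In both cases of Theorem~\ref{thm:existence}, after decreasing $c_0$ and $\ep_0$, every vortexless local minimizer of $GL_\ep$ is gauge equivalent to $(\rho\eta,Q)$.
\end{theorem}

In particular, in the range covered by \cite{R26} our solution is the one constructed there. The third result shows that the exponent $\gamma_*$ cannot be increased.

\begin{theorem}\label{thm:sharp}
Suppose that $\Hex$ does not vanish identically in $\Omega$.
\begin{enumerate}
\item[\textbf{(a)}] As $\ep\to0$,
$$
c_0\,\ep^{-\gamma_*(b)}\leq\inf_{a\in\PP_b}\Hsh(\ep,a)\leq\ep^{-\gamma_*(b)-o(1)} .
$$
\item[\textbf{(b)}] There is a dense $G_\delta$ subset of $\PP_b$, for the $L^1$ topology, whose elements $a$ (independent of $\ep$) satisfy
$$
\liminf_{\ep\to0}\frac{\log\Hsh(\ep,a)}{|\log\ep|}=\gamma_*(b).
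$$
\end{enumerate}
\end{theorem}

\begin{remark}
A vortexless local minimizer therefore exists for all pinning terms and all $h\leq c\,\ep^{-\gamma}$, for some $c>0$ and all small $\ep$, if and only if $\gamma\leq\gamma_*(b)$. By \eqref{gammabounds}, the order $\ep^{-1}$ fails for every $b<1$. This includes values of $b$ so close to $1$ that the small-BMO assumption holds automatically.
\end{remark}

\begin{remark}
We do not know whether the $o(1)$ in Theorem~\ref{thm:sharp} can be replaced by a constant factor, and we do not claim that $1-\frac3{p_0}$ is optimal under \eqref{Lp}. We know no closed formula for $\gamma_*(b)$. For matrix coefficients, Guerra \cite{Gu} showed that the exponential lower bound in \eqref{gammabounds} has the correct form.
\end{remark}

In Section~\ref{sec:linear} we construct weights whose London fields concentrate at rates arbitrarily close to the worst one allowed by $\gamma_*$. The construction also shows that the exponent $\gamma_*$ is attained, which gives the endpoint in Theorem~\ref{thm:existence}. Existence is proved in Section~\ref{sec:existence} by a fixed point argument, without vorticity estimates. Uniqueness is proved in Section~\ref{sec:uniqueness} by blow-up at scale $\ep$. In Section~\ref{sec:sharp} we insert a defect of size $O(\ep)$ where the current is largest, and show that no stable vortexless flow can pass through it.

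Several ingredients come from elsewhere. The energy splitting follows Lassoued and Mironescu \cite{LM}. The cutoff argument in Lemma~\ref{lem:clearing} is of the kind used for stable solutions in \cite{AC}. The defect is built from neutral coated ellipsoids \cite[Chapter 7]{Mi}. Its analysis uses Derrick's scaling argument \cite{De} and a variant of the Pohozaev identities for Gross--Pitaevskii travelling waves \cite{BGS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We denote by $(\cdot,\cdot)$ the real scalar product of $\C$ and by $|\cdot|_{1/2}$ the $C^{0,1/2}$ seminorm.

\subsection{The London problem}\label{sec:london}

Let $\dot H^1_{\diver=0}$ be the space of divergence-free fields $A\in L^6(\R^3)$ with $\nabla A\in L^2$. For such fields $\|\nabla A\|_{L^2}=\|\curl A\|_{L^2}$. Every element of $H_{\curl}$ belongs to $\dot H^1_{\diver=0}+\nabla H^2_\loc$ \cite[Lemma 2.1]{R19}. Let $\VV$ be the space of fields $V=A+\nabla\xi$, with $A\in\dot H^1_{\diver=0}$ and $\xi\in H^1_\loc(\R^3)$, equipped with
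$$
\|V\|^2=\|V\|_{L^2(\Omega)}^2+\|\curl V\|_{L^2(\R^3)}^2 .
$$
Fields at distance zero are identified. By changing $\xi$ outside $\Omega$ we can arrange that $\|A\|_{L^6(\R^3)}+\|\nabla\xi\|_{L^2(\R^3)}\leq C\|V\|$, so $\VV$ is a Hilbert space.

For $\sigma\in\PP_{b/2}$, the London field $J_\sigma\in\Aex+\VV$ is the unique solution of
\begin{equation}\label{london}
\int_\Omega\sigma J_\sigma\cdot V+\int_{\R^3}(\curl J_\sigma-\Hex)\cdot\curl V=0\qquad\forall V\in\VV .
\end{equation}
It depends continuously on $\sigma$ for almost everywhere convergence. Taking $V=J_\sigma-\Aex$, we see that $J_\sigma$ can vanish identically in $\Omega$ only if $\Hex$ does.

Write $J_\sigma=A-\nabla\phi$ with $A-\Aex\in\dot H^1_{\diver=0}$. Then $\Delta(A-\Aex)=\chi_\Omega\sigma J_\sigma$. As in \cite[Section 1.3]{R26}, elliptic regularity gives
\begin{equation}\label{Abound}
\|J_\sigma\|_{L^2(\Omega)}+\|A\|_{W^{1,6}(\Omega)}+\|A\|_{C^{0,1/2}(\overline\Omega)}\leq C .
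\end{equation}
Moreover, $\phi$ solves the conormal problem $\int_\Omega\sigma(A-\nabla\phi)\cdot\nabla\xi=0$ for all $\xi\in H^1(\Omega)$.

We use two classical estimates for this problem, for $x\in\overline\Omega$ and $r\leq1$. By Meyers' theorem \cite{Me}, after flattening and reflection at the boundary, there is $p>2$ such that
\begin{equation}\label{meyers}
r^{-3/p}\|J_\sigma\|_{L^p(B_r(x)\cap\Omega)}\leq C\big([J_\sigma]_{x,2r}+1\big).
\end{equation}
If $|\nabla\sigma|\leq C/r$ in $B_r(x)\cap\Omega$, the Schauder estimate for $\phi$ minus the linear function with gradient $A(x)$ gives
\begin{equation}\label{schauder}
\sup|J_\sigma|+r^{1/2}|J_\sigma|_{1/2}\leq C\big([J_\sigma]_{x,r}+r^{1/2}\big)\quad\text{on }B_{r/2}(x)\cap\Omega .
\end{equation}
For Lipschitz $\sigma$ we have $\phi\in W^{2,6}(\Omega)$, so $J_\sigma$ has a representative in $\Aex+H_{\curl}$.

\subsection{Critical points}

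Let $h\leq1/\ep$, and let $(\u,\A)$ be a critical point with $\A$ in the Coulomb gauge in $\Omega$. Then
\begin{equation}\label{apriori}
|\u|\leq\rho\leq1,\qquad\|\A\|_{C^{0,1/2}(\overline\Omega)}+\|\nabla\u\|_{L^\infty(\Omega)}\leq C/\ep .
\end{equation}
These bounds are in \cite[Propositions 2.3 and 2.4]{R26} and their proofs. Indeed, the first is the maximum principle. Testing the equation for $\u$ with $\u$ gives $\|\nabla_\A\u\|_{L^2}\leq C/\ep$. The equation for $\A$ then gives $\|\A\|_{W^{1,6}(\Omega)}\leq C/\ep$, and the gradient bound follows from elliptic estimates at scale $\ep$.

If the critical point is vortexless, then $\u=fe^{i\varphi}$ with $f>0$, because $\Omega$ is simply connected. It is gauge equivalent to $(f,Q)$, where $Q=\A-\nabla\varphi$, and the Ginzburg--Landau equations become
\begin{equation}\label{GL}
-\Delta f+|Q|^2f=\ep^{-2}f(a-f^2)\ \text{ in }\Omega,\qquad\partial_\nu f=0\ \text{ on }\partial\Omega,\qquad Q=hJ_{f^2}.
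\end{equation}
The last equation is understood in the sense of \eqref{london}. By \eqref{apriori}, $|\nabla f|+f|Q|\leq C/\ep$. Conversely, a positive Lipschitz solution of \eqref{GL} is a critical point.

\subsection{Energy splitting}

Let $(f_0,Q_0)$ solve \eqref{GL}, and let $n=f_0^2$. For $v\in H^1(\Omega,\C)$ and $A\in H_{\curl}$,
\begin{multline}\label{split}
GL_\ep(f_0v,Q_0+A)-GL_\ep(f_0,Q_0)=\frac12\int_\Omega\Big(n|\nabla_Av|^2+\frac{n^2}{2\ep^2}(1-|v|^2)^2\Big)\\
+\frac12\int_{\R^3}|\curl A|^2-\int_\Omega nQ_0\cdot\big((iv,\nabla_Av)+A\big).
\end{multline}
To see this, expand the left-hand side, and use the equation for $f_0$ tested with $f_0(|v|^2-1)$ and the equation for $Q_0$ tested with $A$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concentration of the London field}\label{sec:linear}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Properties of the exponent}\label{sec:theta}

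We have $1\leq\Theta(\lambda)\leq\lambda^{-3/2}$ and, by scaling, $\Theta(\lambda\lambda')\leq\Theta(\lambda)\Theta(\lambda')$. If $\Theta(\lambda)\leq\lambda^{\gamma-1}$ for a single $\lambda<1$, iteration gives $\gamma\leq\gamma_*$. Hence
\begin{equation}\label{thetalow}
\Theta(\lambda)\geq\lambda^{\gamma_*-1}\qquad\forall\lambda\in(0,1].
\end{equation}
Moreover, $\Theta(\lambda)$ and $\Theta(\lambda')$ are comparable whenever $\lambda$ and $\lambda'$ are. One inequality is submultiplicativity. For the other, if $\lambda<\lambda'\leq\frac12$, cover $B_{\lambda'}$ by boundedly many balls $B_{\lambda/2}(y)$ with $|y|\leq\frac12$, and apply the definition of $\Theta(\lambda)$ in each $B_{1/2}(y)$.

We can now verify \eqref{gammabounds}. The exponential bound follows from the Harnack inequality of Bombieri and Giusti \cite{BG}. Comparing $w$ with the harmonic function having the same boundary values gives $\Theta(\lambda)\leq1+(1-b)\lambda^{-3/2}$. With $\lambda=\frac12$ in \eqref{thetalow}, this yields $1-\gamma_*\leq5(1-b)$. Finally, the coefficient equal to $1$ for $x_1x_2>0$ and to $b$ for $x_1x_2<0$ admits a solution that is independent of $x_3$ and homogeneous of degree $\frac4\pi\arctan\sqrt b$ \cite{PS}.

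\begin{lemma}\label{lem:potential}
Let $\gamma\in(0,1)$ be such that $\Theta(\lambda)\leq C\lambda^{\gamma-1}$ for all $\lambda$. Let $\sigma\in\PP_b$, and suppose that $\int_\Omega(\sigma\nabla\phi-F)\cdot\nabla\xi=0$ for all $\xi\in H^1(\Omega)$. Then, for $x\in\overline\Omega$ and $r\leq1$,
$$
r^{1-\gamma}[\nabla\phi]_{x,r}\leq C_\gamma\Big(\|F\|_{L^2(\Omega)}+\int_r^1t^{-\gamma}[F]_{x,t}\,dt\Big).
$$
\end{lemma}

\begin{proof}
Let $\Phi(t)=t^{1-\gamma}[\nabla\phi]_{x,t}$ and $r_j=2^{-j}R$. Suppose first that $B_R(x)\subset\Omega$. Let $w_j$ be $\sigma$-harmonic in $B_{r_j}(x)$ with the same boundary values as $\phi$, so that $[\nabla(\phi-w_j)]_{x,r_j}\leq C[F]_{x,r_j}$. In $B_{r_k}(x)$ we write
$$
\phi=w_0+\sum_{j<k}(w_{j+1}-w_j)+(\phi-w_k).
$$
Applying the bound on $\Theta$ to $w_0$ and to each $w_{j+1}-w_j$, we get
\begin{equation}\label{dyadic}
\Phi(r_k)\leq C\Phi(R)+C\sum_{j\leq k}r_j^{1-\gamma}[F]_{x,r_j}.
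\end{equation}
The sum is controlled by the right-hand side of the asserted inequality.

If $x\in\partial\Omega$, flatten the boundary by a $C^2$ diffeomorphism whose differential at $x$ is orthogonal, and reflect evenly. The new equation has a scalar coefficient in $[b,1]$, and its right-hand side is bounded by $C|F|+Cr_j|\nabla\phi|$ in the ball of radius $r_j$. So \eqref{dyadic} holds in the new coordinates with the additional term $CR\max_{j\leq k}\Phi(r_j)$. This term is absorbed for a fixed small $R$, and $\Phi(R)\leq C\|F\|_{L^2}$ by the energy estimate. For a general $x$, use \eqref{dyadic} for radii below $\dist(x,\partial\Omega)$, and the estimate at a nearest boundary point for larger radii.
\end{proof}

\subsection{Amplifying a uniform field}

Let $m=\frac{1+b}2$. Suppose that $g:\R^3\to[b,1]$ equals $m$ outside a ball, and let $e$ be a unit vector. We denote by $v_{g,e}$ the $g$-harmonic function with $\nabla v_{g,e}-e\in L^2(\R^3)$, and we put $v_g=v_{g,e_1}$. If $g=m$ outside $B_1$, then
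\begin{equation}\label{dipole}
\|\nabla v_{g,e}-e\|_{L^2}\leq C,\qquad|\nabla v_{g,e}(y)-e|\leq C|y|^{-3}\quad\text{for }|y|\geq2,
\end{equation}
since the flux through large spheres vanishes. The next lemma shows that these special solutions realize $\Theta$ up to a constant.

\begin{lemma}\label{lem:amplifier}
There is $c_1>0$ with the following property. For every $\lambda_0\leq\frac14$ there exist $\lambda\in[c_1\lambda_0,\lambda_0]$, $y_0\in B_{1/2}$, and a smooth $g:\R^3\to(b,1)$, equal to $m$ outside $B_1$ and in $B_\lambda(y_0)$, such that $|\nabla v_g(y_0)|\geq c_1\Theta(\lambda)$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $b$.

\step1{Reduction to finitely many spherical harmonics}
Take $\sigma$ and $w$ with $[\nabla w]_1=1$ and $[\nabla w]_{\lambda_0}\geq\frac12\Theta(\lambda_0)$. Choose a radius in $(\frac12,1)$ on whose sphere $\nabla w$ is bounded in $L^2$, and rescale it to $1$. Now $[\nabla w]_{\lambda_1}\geq c\,\Theta(\lambda_1)$ for some $\lambda_1\in[\lambda_0,2\lambda_0]$. The trace of $w$, which we take of mean zero, is bounded in $H^1(\partial B_1)$, and the conormal derivative is bounded in $L^2(\partial B_1)$.

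Extend $\sigma$ by $m$ outside $B_1$, and extend $w$ by a decaying harmonic function. Then $-\diver(\sigma\nabla w)$ is a measure on $\partial B_1$ whose density has mean zero and is bounded in $L^2$. Expand this density in spherical harmonics as $\sum_{k\geq1}Y_k$. Let $w_N$ be the finite-energy solution with density $\sum_{k\leq N}Y_k$. The tail has norm at most $CN^{-1/2}$ in $H^{-1/2}(\partial B_1)$, and $w-w_N$ is $\sigma$-harmonic in $B_1$. Hence $[\nabla(w-w_N)]_{\lambda_1}\leq CN^{-1/2}\Theta(\lambda_1)$. We fix $N$ so that $[\nabla w_N]_{\lambda_1}\geq c\,\Theta(\lambda_1)$.

\step2{Generating $w_N$ from a uniform field}
For $F\in L^2(\R^3)$, let $\mathcal GF$ be the finite-energy solution of $\diver(\sigma\nabla\mathcal GF)=\diver F$. By \eqref{dipole}, we can fix $R\geq2$ such that the matrix with columns $\nabla v_{\sigma,e_i}$ is within $\frac12$ of the identity outside $B_R$. Let $S=B_{2R}\setminus B_R$, and define
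$$
p(y)=\sum_{k\leq N}\frac{|y|^k-|y|^{-k-1}}{m(2k+1)}\,Y_k\Big(\frac y{|y|}\Big)\quad\text{for }|y|\geq1,\qquad p=0\quad\text{in }B_1 .
$$
Then $w_N+p$ is $\sigma$-harmonic in $\R^3$. Let $\chi$ be a radial cutoff equal to $1$ in $B_R$ and supported in $B_{2R}$. The function $\diver(\sigma\nabla(w_N+\chi p))$ is supported in $S$, and on each sphere it is a sum of harmonics of degrees $1,\dots,N$. It therefore equals $\diver F$ for a field $F$ tangent to the spheres, supported in $S$, with $|F|\leq C$. So $\nabla w_N=\nabla\mathcal GF$ in $B_1$.

Write $F=\sum_i\tau_i\nabla v_{\sigma,e_i}$ with $|\tau_i|\leq C$. It follows that, for some $e\in\{e_1,e_2,e_3\}$ and some function $\tau$ supported in $S$ with $|\tau|\leq1$,
$$
[\nabla\mathcal G(\tau\nabla v_{\sigma,e})]_{\lambda_1}\geq c\,\Theta(\lambda_1).
$$
For $0\leq t\leq\frac{1-b}2$, the coefficient $\sigma+t\tau$ has values in $[b,1]$. Let $v^t=v_{\sigma+t\tau,e}$, so that $v^t-v^0=-t\mathcal G(\tau\nabla v^t)$. The function $v^t-v^0+t\mathcal G(\tau\nabla v^0)$ is $\sigma$-harmonic in $B_1$, and its gradient is $O(t^2)$ in $L^2$. Thus
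$$
[\nabla(v^t-v^0)]_{\lambda_1}\geq(ct-Ct^2)\Theta(\lambda_1).
$$
Fix a small $t$, and choose whichever of $v^t,v^0$ has the larger gradient in $B_{\lambda_1}$. After a rotation and a dilation, we obtain a measurable $g$, equal to $m$ outside $B_1$, with $[\nabla v_g]_{\lambda_2}\geq c\,\Theta(\lambda_2)$, where $\lambda_2=\lambda_1/(2R)$.

\step3{A homogeneous core}
Let $g'$ be obtained by setting $g=m$ in $B_{\lambda_2}$. The energy estimate gives $\|\nabla(v_g-v_{g'})\|_{L^2}\leq C\|\nabla v_{g'}\|_{L^2(B_{\lambda_2})}$, so $[\nabla v_{g'}]_{\lambda_2}\geq c\,\Theta(\lambda_2)$. We also have $[\nabla v_{g'}]_{2\lambda_2}\leq C\Theta(\lambda_2)$. By Meyers' estimate and H\"older's inequality,
$$
\lambda_2^{-3/2}\|\nabla v_{g'}\|_{L^2(B_{\lambda_2}\setminus B_{(1-s)\lambda_2})}\leq Cs^{\frac12-\frac1p}\Theta(\lambda_2).
$$
For a fixed small $s$, there is thus $y_0\in B_{(1-s)\lambda_2}$ with $|\nabla v_{g'}(y_0)|\geq c\,\Theta(\lambda_2)$. Set $\lambda=s\lambda_2$. Finally, approximate $g'$ almost everywhere by smooth functions with values in $(b,1)$ that equal $m$ outside $B_1$ and in $B_{\lambda_2}$. The gradients of the solutions converge in $L^2$, hence also at $y_0$.
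\end{proof}

\subsection{Nested weights}

\begin{prop}\label{prop:nested}
There exist $c_2,\theta\in(0,1)$ with the following property. Let $\sigma_0:\overline\Omega\to(b,1)$ be smooth and equal to $m$ near a point $x_0\in\Omega$ at which $J_{\sigma_0}(x_0)\neq0$. Let $\lambda$ be a sufficiently small value given by Lemma~\ref{lem:amplifier}, and let $r_k=(\theta\lambda)^kr_0$ with $r_0$ sufficiently small. Then there are points $x_k$ and smooth weights $\sigma_k$ such that
$$
|J_{\sigma_k}(x_k)|\geq(c_2\Theta(\lambda))^k|J_{\sigma_0}(x_0)| .
$$
The weights equal $m$ in $B_{r_k}(x_k)$, coincide with $\sigma_0$ outside $B_{r_0}(x_0)$, and take values in a fixed compact subset of $(b,1)$. Moreover, $r_k|\nabla\sigma_k|+r_k^2|\nabla^2\sigma_k|$ is bounded independently of $k$.
\end{prop}

\begin{proof}
Let $g$ and $y_0$ be as in Lemma~\ref{lem:amplifier}. The constants $C$ below do not depend on $\lambda$ or $g$. We fix $D\geq3$ and $\theta\leq\frac14$ at the end. Dropping the index $k$, the induction hypothesis is that $\sigma=m$ in $B_r(x)\subset\Omega$ and that $M=|J_\sigma(x)|$ satisfies
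\begin{equation}\label{induction}
[J_\sigma]_{x,r}\leq DM,\qquad r^{1/2}\leq\lambda^{3/2}M .
\end{equation}
This holds for $k=0$ if $r_0$ is small. Rotate coordinates so that $J_\sigma(x)=Me_1$. Put $s=\theta r$, and use the variable $y$ to denote the point $x+sy$. The next weight $\sigma'$ equals $g(y)$ in $B_s(x)$ and $\sigma$ elsewhere. The next centre is $x'=x+sy_0$, and the next radius is $r'=\lambda s$.

\step1{Comparison with the whole-space solution}
By \eqref{schauder} and \eqref{induction}, $|J_\sigma-Me_1|\leq CDM\theta^{1/2}$ in $B_{2s}(x)$. Let $U_0=M(\nabla v_g(y)-e_1)$, which is a gradient, and let $U=J_{\sigma'}-J_\sigma-U_0$. By \eqref{london}, for $V\in\VV$,
\begin{multline*}
\int_\Omega\sigma'U\cdot V+\int_{\R^3}\curl U\cdot\curl V\\
=\int_{B_s(x)}(m-\sigma')(J_\sigma-Me_1)\cdot V-\int_{B_r(x)}MY(y)\cdot V-\int_{\Omega\setminus B_r(x)}\sigma U_0\cdot V,
\end{multline*}
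where $Y=g\nabla v_g-me_1$. The field $Y$ is divergence free in $\R^3$, and it is bounded in $L^{6/5}$ by \eqref{dipole}. Outside $B_r(x)$, both $U_0$ and $MY(y)$ have $L^2$ norm at most $CM(s\theta)^{3/2}$.

Write $V=A+\nabla\xi$ as in Section~\ref{sec:london}. In the middle integral, $A$ contributes at most $CMs^{5/2}\|V\|$. The contribution of $\nabla\xi$ is minus the same integral over $\R^3\setminus B_r(x)$. Taking $V=U$ and using $s\leq\theta$, we find $\|U\|\leq CDM\theta^{1/2}s^{3/2}$. Consequently
$$
Z(y):=M^{-1}J_{\sigma'}(x+sy)-\nabla v_g(y)\quad\text{satisfies}\quad\|Z\|_{L^2(B_2)}\leq CD\theta^{1/2}.
$$

\step2{The error in the core}
Write $J_{\sigma'}=A'-\nabla\phi'$ as in \eqref{Abound}, and let $E(y)=M^{-1}(A'(x+sy)-A'(x))$. By \eqref{induction}, $\|E\|_{C^{0,1/2}(B_2)}\leq C\theta^{1/2}\lambda^{3/2}$. In $B_2$ we have $\diver(gZ)=0$, and $Z-E$ is a gradient. So $Z$ differs from the gradient of a $g$-harmonic function by at most $C\theta^{1/2}\lambda^{3/2}$ in $L^2(B_2)$. By the definition of $\Theta$, followed by the Schauder estimate in $B_\lambda(y_0)$,
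$$
[Z]_{y_0,\lambda}+|Z(y_0)|\leq CD\theta^{1/2}\Theta(\lambda).
$$
We also have $[\nabla v_g]_{y_0,\lambda}\leq C_1\Theta(\lambda)$, with $C_1\geq c_1$ depending only on $b$. Take $D=4C_1/c_1$, and then take $\theta$ such that $CD\theta^{1/2}\leq c_1/2$. We obtain
$$
M':=|J_{\sigma'}(x')|\geq\tfrac{c_1}2\Theta(\lambda)M,\qquad[J_{\sigma'}]_{x',r'}\leq2C_1\Theta(\lambda)M\leq DM'.
$$
For small $\lambda$ we have $M'\geq M$, by \eqref{thetalow} and $\gamma_*<1$. Hence \eqref{induction} propagates, and the result follows with $c_2=c_1/2$.
\end{proof}

\begin{prop}\label{prop:attained}
We have $\Theta(\lambda)\leq C\lambda^{\gamma_*-1}$ for all $\lambda\in(0,1]$.
\end{prop}

\begin{proof}
The statement does not involve $\Hex$, so we may take $\Hex$ to be a nonzero constant. Apply Proposition~\ref{prop:nested} with $\sigma_0\equiv m$. Let $0<\gamma<\gamma_*$. Lemma~\ref{lem:potential} with $F=\sigma_kA$, together with \eqref{Abound} and \eqref{schauder}, gives $|J_{\sigma_k}(x_k)|\leq C_\gamma r_k^{\gamma-1}$. Taking $k$th roots and letting $k\to\infty$, we get $c_2\Theta(\lambda)\leq(\theta\lambda)^{\gamma-1}$. Now let $\gamma\to\gamma_*$. Every small number is comparable to a value of $\lambda$ for which this argument applies.
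\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence}\label{sec:existence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We treat both values of $\gamma$ together. For $\tau\in(0,\frac14]$, let $\mathcal K$ be the set of Lipschitz functions $\eta$ on $\overline\Omega$ such that
$$
0\leq1-\eta\leq\tau,\qquad|\nabla\eta|\leq\ep^{-1},\qquad[1-\eta]_{x,r}\leq\tau(\ep/r)^{1-\gamma}\quad(x\in\overline\Omega,\ \ep\leq r\leq1).
$$
This is a compact convex subset of $C(\overline\Omega)$.

\step1{A bound for the London field}
We claim that, if $\tau$ is fixed small enough, then for $\eta\in\mathcal K$ the field $J=J_{\rho^2\eta^2}$ satisfies
\begin{equation}\label{Jbound}
N:=\sup_{x\in\overline\Omega,\ \ep\leq r\leq1}r^{1-\gamma}[J]_{x,r}\leq C,\qquad\|J\|_{L^\infty(\Omega)}\leq C\ep^{\gamma-1}.
\end{equation}
By \eqref{schauder} at scale $\ep$, the field $J$ is bounded, and the second inequality follows from the first. Writing $J=A-\nabla\phi$, we have
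$$
\int_\Omega\rho^2(\nabla\phi-F)\cdot\nabla\xi=0\quad\forall\xi\in H^1(\Omega),\qquad F=A-(1-\eta^2)J .
$$
Under \eqref{Lp}, this gives $\|J\|_{L^{p_0}}\leq C+C\tau\|J\|_{L^{p_0}}$. For small $\tau$, H\"older's inequality yields \eqref{Jbound} with $\gamma=1-\frac3{p_0}$.

Now let $\gamma=\gamma_*$. Take $p$ from \eqref{meyers}, and define $p'$ by $\frac1p+\frac1{p'}=\frac12$. Interpolating between the first and third conditions in $\mathcal K$, we have
$$
t^{-3/p'}\|1-\eta\|_{L^{p'}(B_t(x)\cap\Omega)}\leq\tau(\ep/t)^{\kappa},\qquad\kappa=2(1-\gamma)/p'>0,
$$
for $\ep\leq t\leq1$. By H\"older's inequality and \eqref{meyers},
$$
[F]_{x,t}\leq C+C\tau(\ep/t)^\kappa(N+1)t^{\gamma-1}.
$$
Lemma~\ref{lem:potential} applies thanks to Proposition~\ref{prop:attained}. It gives
$$
N\leq C+C\tau(N+1)\int_\ep^1(\ep/t)^\kappa\,\frac{dt}t\leq C+C\tau(N+1),
$$
and the claim follows.

\step2{The fixed point}
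Given $\eta\in\mathcal K$, let $Q=hJ_{\rho^2\eta^2}$, so that $\ep|Q|\leq C\de$. Let $z$ solve
\begin{equation}\label{zeq}
-\diver(\rho^2\nabla z)+\ep^{-2}\rho^4\eta(1+\eta)z=\rho^2\eta|Q|^2\ \text{ in }\Omega,\qquad\partial_\nu z=0\ \text{ on }\partial\Omega .
\end{equation}
The maximum principle and elliptic estimates at scale $\ep$ give $0\leq z\leq C\de^2$ and $\ep|\nabla z|\leq C\de^2$.

For $\ep\leq r\leq1$, test \eqref{zeq} with $z\zeta^2$, where $\zeta=\exp(-b|\cdot-x|/(2r))$. Since $\rho^4\eta(1+\eta)\geq b^2$ and $|\nabla\zeta|\leq b\zeta/(2\ep)$, we obtain
$$
\int_\Omega z^2\zeta^2\leq C\ep^4\int_\Omega|Q|^4\zeta^2\leq C\ep^2\de^2h^2\int_\Omega|J|^2\zeta^2\leq C\ep^2\de^2h^2r^{1+2\gamma}.
$$
In the last step we summed \eqref{Jbound} over dyadic annuli. Thus $[z]_{x,r}\leq C\de^2(\ep/r)^{1-\gamma}$.

If $c_0$ is small, $\eta\mapsto1-z$ therefore maps $\mathcal K$ into itself. This map is continuous: uniform convergence of $\eta$ implies bounded $L^2$ convergence of $Q$, hence $H^1$ convergence of $z$, and $\mathcal K$ is compact. By Schauder's theorem it has a fixed point $\eta$. Then \eqref{zeq} and the equation for $\rho$ show that $(\rho\eta,Q)$ solves \eqref{GL}. Item (a) holds.

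\step3{Local minimality}
We use \eqref{split} with $(f_0,Q_0)=(\rho\eta,Q)$. Let $(v,A)$ be close to $(1,0)$. After a gauge transformation, which preserves this closeness, we may assume that $A\in\dot H^1_{\diver=0}$ and $v=1+\xi_1+i\xi_2$ with $\int_\Omega\xi_2=0$. The field $nQ$ is bounded, divergence free, and tangent to $\partial\Omega$. Hence the linear part of \eqref{split} vanishes, and its quadratic part is
$$
\frac12\int_\Omega\Big(n|\nabla\xi_1|^2+n|\nabla\xi_2-A|^2+\frac{2n^2}{\ep^2}\xi_1^2-4n\xi_1Q\cdot(\nabla\xi_2-A)\Big)+\frac12\int_{\R^3}|\curl A|^2 .
$$
Since $\ep|Q|\leq Cc_0$, the cross term is absorbed. The quadratic part is then at least $cX^2$, where $X=\|\xi_1+i\xi_2\|_{H^1(\Omega)}+\|\nabla A\|_{L^2(\R^3)}$. By Sobolev embedding, the remaining terms are at most $C(\ep)(X^3+X^4)$. So $(\rho\eta,Q)$ is a local minimizer.

\step4{Comparison with the approximate Meissner state}
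Let $U=Q-hJ_{\rho^2}$. Subtracting the two London equations and testing with $U$ gives $\|U\|\leq C\|(1-\eta^2)Q\|_{L^2(\Omega)}\leq C\de^2h$, which is (b). Testing \eqref{zeq} with $z=1-\eta$ gives
$$
\int_\Omega\big(|\nabla\eta|^2+\ep^{-2}(1-\eta)^2\big)\leq C\ep^2\int_\Omega|Q|^4\leq C\de^2h^2 .
$$
Finally, use \eqref{split} with $v=1/\eta$ and $A=-U$. The last term there equals $-\int_\Omega n(v^2-1)Q\cdot U$, and it is absorbed by the others. So the energy difference in (c) is comparable to $\int_\Omega(|\nabla\eta|^2+\ep^{-2}(1-\eta)^2)+\|U\|^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness}\label{sec:uniqueness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $h\leq1/\ep$, and $\ep$ is sufficiently small. All constants are uniform in $a\in\PP_b$.

\subsection{Blow-up limits}

Let $\ep_k\to0$ and $x_k\in\overline\Omega$. Let $(\u_k,\A_k)$ be local minimizers in the Coulomb gauge, for pinning terms $a_k\in\PP_b$. Possibly after rotating coordinates, set
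$$
u_k(y)=e^{-i\ep_k\A_k(x_k)\cdot y}\u_k(x_k+\ep_ky),\qquad A_k(y)=\ep_k\big(\A_k(x_k+\ep_ky)-\A_k(x_k)\big).
$$
By \eqref{apriori}, the $u_k$ are uniformly Lipschitz and $A_k\to0$ locally uniformly. Along a subsequence, the rescaled domains converge to a set $\mathcal U$, which is $\R^3$ or a half-space. Moreover, $u_k\to u$ locally uniformly up to the boundary and in $C^1_\loc(\mathcal U)$. The rescaled profiles $\rho$ converge locally uniformly, and the rescaled pinning terms converge weakly-$*$. We call $u$ a \emph{blow-up limit}, and denote the other two limits again by $\rho$ and $a$.

If $\mathcal U$ is a half-space, the limits satisfy the Neumann condition, and we extend them by even reflection. In all cases $u$ and $\rho$ solve
$$
-\Delta w=(a-|w|^2)w\quad\text{in }\R^3,
$$
and $|u|\leq\rho$, $b\leq\rho^2\leq1$. Passing to the limit in the second variation, we get
\begin{equation}\label{stable}
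\int_{\R^3}\big(|\nabla\xi|^2+(|u|^2-a)|\xi|^2+2(u,\xi)^2\big)\geq0
\end{equation}
for all compactly supported $\xi\in H^1(\R^3,\C)$.

Let $c_*=\sqrt{b/6}$ and $R_0=5/\sqrt b$. The first Dirichlet eigenvalue of $B_{R_0}$ is less than $b/2$, so \eqref{stable} implies
\begin{equation}\label{nondeg}
\sup_{B_{R_0}(y)}|u|>c_*\qquad\forall y\in\R^3 .
\end{equation}
By compactness, if $(\u,\A)$ is a local minimizer and $\ep$ is small, then each set $B_{R_0\ep}(x)\cap\Omega$ with $x\in\overline\Omega$ contains a point where $|\u|\geq c_*$.

We also use weak unique continuation \cite[Section 17.2]{Ho}: a function $w\in H^2_\loc$ with $|\Delta w|\leq C|w|$ in a connected open set is zero if it vanishes on a nonempty open subset.

\subsection{The phase and the modulus}

The phase of a vortexless solution may vary quickly where the modulus is small. The first lemma allows us to disregard this.

\begin{lemma}\label{lem:phase}
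For every $c>0$ there is $L$ such that, for small $\ep$, the following holds. If $(fe^{i\varphi},\A)$ is a vortexless local minimizer in the Coulomb gauge, then there is an $L/\ep$-Lipschitz function $\tilde\varphi$ on $\R^3$ with $\tilde\varphi=\varphi$ on $\{f\geq c\}$.
\end{lemma}

\begin{proof}
We may assume that $c\leq c_*$. We claim that, for each $R$, the difference $|\varphi(x)-\varphi(x')|$ is uniformly bounded for $x,x'\in\{f\geq c\}$ with $|x-x'|\leq R\ep$.

Suppose not, and blow up along a sequence of counterexamples. Since $|\nabla\varphi|\leq C/(\ep f)$, we may move the two points slightly, and assume that their limits $y,y'$ lie in the open set $\mathcal U$, with $u(y)\neq0$ and $u(y')\neq0$. Let
$$
\Sigma=\{u=0,\ \nabla u=0\},
$$
and let $\mathcal D$ be the component of $\mathcal U\setminus\Sigma$ that contains $y$. Both $u$ and $\nabla u$ are continuous and vanish on $\partial\mathcal D\cap\mathcal U$. Hence $w=u\chi_{\mathcal D}$ belongs to $H^2_\loc(\mathcal U)$ and satisfies $|\Delta w|\leq C|w|$. If $y'\notin\mathcal D$, then $w$ vanishes near $y'$, which contradicts unique continuation. So a path in $\mathcal U\setminus\Sigma$ joins $y$ to $y'$.

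Each point of this path has a neighbourhood on which the phase of $u_k$ oscillates by at most $2\pi$ for large $k$. This is clear if $u\neq0$ at the point. Otherwise, after multiplication by a constant phase, $\operatorname{Re}u$ has a positive derivative in some direction. Consider a small cylinder with this axis. For large $k$, the function $\operatorname{Re}u_k$ increases along the axis, is negative on the bottom, and is positive on the top. The sets $\{\operatorname{Re}u_k\geq0\}$ and $\{\operatorname{Re}u_k\leq0\}$ in the cylinder are thus connected, and they intersect. Since $u_k$ has no zeros, its phase oscillates by at most $\pi$ on each of them. Covering the path by finitely many such neighbourhoods, we reach a contradiction. The claim is proved.

It follows that $\varphi$ is $L/\ep$-Lipschitz on $\{f\geq c\}$. For distances below a small multiple of $\ep$, use the gradient bound. For larger distances, join the two points by a path in $\Omega$ of comparable length. By the consequence of \eqref{nondeg} noted above, there is a chain of points of $\{f\geq c\}$ along this path, with steps of size at most $C\ep$, and we apply the claim to each step. Finally, take a Lipschitz extension.
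\end{proof}

\begin{lemma}[Clearing out]\label{lem:clearing}
There exist $c_3\in(0,\frac12)$ and $\de_1,R_1>0$ such that every vortexless local minimizer $(f,Q)$ and every $x\in\overline\Omega$ satisfy
$$
f(x)<c_3\quad\Longrightarrow\quad\int_{B_{R_1\ep}(x)\cap\Omega}f^2|Q|^2\geq\de_1\ep .
$$
\end{lemma}

\begin{proof}
By compactness, it suffices to show that a blow-up limit with $(iu,\nabla u)\equiv0$ satisfies $|u|\geq2c_3$, for a constant $c_3$ depending only on $b$. The phase of such a limit is locally constant on $\{u\neq0\}$. By \eqref{nondeg} and unique continuation, we may assume that $u$ is real. Taking $\xi=i\zeta$ in \eqref{stable}, we see that the form
$$
\mathfrak q(\zeta)=\int_{\R^3}\big(|\nabla\zeta|^2+(u^2-a)\zeta^2\big)
$$
is nonnegative. Let $\chi_R$ be a standard cutoff between $B_R$ and $B_{2R}$, and let $\eta=u/\rho\in[-1,1]$. Then
$$
0\leq\mathfrak q(\rho\chi_R)=\int\big(\rho^2|\nabla\chi_R|^2-\rho^4(1-\eta^2)\chi_R^2\big),
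$$
so $\int(1-\eta^2)\chi_R^2\leq CR$. Testing $-\diver(\rho^2\nabla\eta)=\rho^4\eta(1-\eta^2)$ with $\eta\chi_R^2$, we also get $\int_{B_R}|\nabla\eta|^2\leq CR$.

Hence $G=\eta-\eta^3/3$ satisfies $\int_{B_R}|\nabla G|\leq CR$. If $G_R$ is its mean on $B_R$, the Sobolev--Poincar\'e inequality gives $\int_{B_R}|G-G_R|^{3/2}\leq CR^{3/2}$. Replacing $u$ by $-u$ if necessary, we have $G_{2R}\geq0$ along a sequence $R\to\infty$. Along this sequence $\int_{B_{2R}}u_-^2\leq CR^{3/2}$, and therefore
$$
\mathfrak q(\chi_Ru_-)=\int u_-^2|\nabla\chi_R|^2\leq CR^{-1/2}\to0 .
$$
By the Cauchy--Schwarz inequality for $\mathfrak q$, the function $u_-$ is a weak solution of $-\Delta w=(a-u^2)w$. By Harnack's inequality it is identically zero or everywhere positive. So $|u|$ solves the same linear equation. Harnack's inequality and \eqref{nondeg} now give the lower bound.
\end{proof}

\subsection{Comparison of two solutions}

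We allow two different pinning terms, since this is needed in Section~\ref{sec:sharp}.

\begin{prop}\label{prop:rigidity}
There is $\de_0>0$ with the following property. Let $(f_0,Q_0)$ solve \eqref{GL} for a pinning term $a_0\in\PP_b$, with $f_0^2\geq b/2$ and $\ep|Q_0|\leq\de_0$ in $\Omega$. Let $(f,Q)$ be a vortexless local minimizer for $a\in\PP_b$, at the same field. Then $\eta=f/f_0$ and $P=Q-Q_0$ satisfy
$$
\EE:=\int_\Omega\Big(|\nabla\eta|^2+\eta^2|P|^2+\frac{(1-\eta^2)^2}{\ep^2}\Big)+\int_{\R^3}|\curl P|^2\leq\frac C{\ep^2}\int_\Omega(a-a_0)^2 .
$$
\end{prop}

\begin{proof}
Let $n=f_0^2$, $Z=\{\eta<c_3\}$, $G=\Omega\setminus Z$, and
$$
K=\int_\Omega n\eta^2|P|^2+\int_{\R^3}|\curl P|^2 .
$$
By \eqref{apriori}, $\eta\leq C$ and $|\nabla\eta|+\eta|P|\leq C/\ep$. The constants below do not depend on $\de_0\leq1$.

\step1{The phase}
Subtracting the two London equations and testing with $P$, we get
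$$
K=\int_\Omega nQ_0\cdot(P-\eta^2P).
$$
Apply Lemma~\ref{lem:phase} with $c=c_3\sqrt{b/2}$, and let $\tilde P=P+\nabla(\varphi-\tilde\varphi)$. Then $\tilde P=P$ almost everywhere in $G$, and $|\tilde P|\leq C/\ep$. Since $\int_\Omega nQ_0\cdot\nabla(\varphi-\tilde\varphi)=0$, we may replace $P-\eta^2P$ by $\tilde P-\eta^2P$. Thus
$$
K\leq\frac{\de_0}\ep\int_G|1-\eta^2||P|+\frac{C\de_0}{\ep^2}|Z|\leq C\de_0\EE .
$$

\step2{The set where the modulus is small}
If $x\in Z$, then $f(x)<c_3$. For small $\de_0$, Lemma~\ref{lem:clearing} gives $\int_{B_{R_1\ep}(x)\cap\Omega}f^2|P|^2\geq\de_1\ep/4$. Integrating over $x\in Z$, we obtain $|Z|\leq C\ep^2K$.

\step3{The modulus}
By \eqref{GL}, $\eta$ satisfies the Neumann condition and
$$
-\diver(n\nabla\eta)+n\eta(|P|^2+2Q_0\cdot P)=\ep^{-2}n\eta\big(n(1-\eta^2)+a-a_0\big).
$$
Test this with $\eta(1-\eta^2)/\max\{\eta^2,c_3^2\}$. In $G$ the test function is $\eta^{-1}-\eta$, whose derivative in $\eta$ is at most $-1$. In $Z$ every integrand is $O(\ep^{-2})$. Hence
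$$
\int_G\Big(|\nabla\eta|^2+\frac{(1-\eta^2)^2}{\ep^2}\Big)\leq C\int_G|1-\eta^2|\Big(|P|^2+\frac{|P|}\ep+\frac{|a-a_0|}{\ep^2}\Big)+\frac{C|Z|}{\ep^2}.
$$
By Young's inequality and Step 2, $\EE\leq CK+C\ep^{-2}\int_\Omega(a-a_0)^2$. We conclude by Step 1, taking $\de_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Apply Proposition~\ref{prop:rigidity} with $a_0=a$, taking for $(f_0,Q_0)$ the solution given by Theorem~\ref{thm:existence}. The hypotheses hold by item (a) if $c_0$ is small. We find $f=f_0$ and $Q=Q_0$ in $\Omega$, and $\curl Q=\curl Q_0$ in $\R^3$. The two configurations are therefore gauge equivalent.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness}\label{sec:sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The weights of Proposition~\ref{prop:nested} make $\ep|Q|$ reach a small fixed value at a field close to $\ep^{-\gamma_*}$. We now design a defect that destroys vortexless stability at any such value. It slowly accelerates the flow, and then places a thin plate of weak material across it. We work at scale $\ep$ and write $y=(y_1,y_\perp)$.

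\subsection{Accelerating a uniform flow}

\begin{lemma}\label{lem:accelerator}
Let $\bar a>0$ and $0<q<q_*<\sqrt{\bar a/3}$. For every $\kappa>0$ there are smooth functions $n>0$ and $\varphi_0$ on $\R^3$ such that $\diver(n\nabla\varphi_0)=0$,
$$
(n,\varphi_0)=\begin{cases}(\bar a-q^2,\,qy_1)&\text{outside a ball},\\(\bar a-q_*^2,\,q_*y_1)&\text{near the origin},\end{cases}
$$
$|\nabla\varphi_0|\leq q_*+\kappa$, and
\begin{equation}\label{slow}
\big|n+|\nabla\varphi_0|^2-\bar a\big|+|\nabla_\perp\varphi_0|+\sum_{i=1,2}|y|^i\big(|\nabla^in|+|\nabla^{i+1}\varphi_0|\big)\leq\kappa .
\end{equation}
\end{lemma}

\begin{proof}
For $k\in\{1,2\}$, let $\xi(y)$ be the ellipsoidal coordinate defined by
$$
\frac{y_1^2}{d}+\frac{|y_\perp|^2}{1+\xi}=1,\qquad d=k^2+\xi,
$$
extended by $0$ inside the ellipsoid $\{\xi=0\}$. Outside this ellipsoid,
$$
y_1|\nabla\xi|^2=2d\,\partial_1\xi,\qquad\Delta\xi=\tfrac12|\nabla\xi|^2\Big(\frac1d+\frac2{1+\xi}\Big).
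$$
It follows that $y_1G(\xi)$ is $n(\xi)$-harmonic if
$$
(G+2dG')n'+\Big(2dG''+\Big(3+\frac{2d}{1+\xi}\Big)G'\Big)n=0 .
$$
Take $G=1+\tau\chi$, where $\chi$ is smooth and nonincreasing, with $\chi=1$ for $\xi\leq1$ and $\chi=0$ for $\xi\geq2$. For small $|\tau|$, solve this equation with $n=1$ for $\xi\geq2$. We obtain a \emph{layer}: a solution equal to $(1,y_1)$ outside $B_3$ and to $(n_{k,\tau},(1+\tau)y_1)$ in $B_1$, where $n_{k,\tau}$ is a constant. It differs from $(1,y_1)$ by $O(\tau)$ in $C^3$. An integration by parts gives
$$
\frac{d}{d\tau}\log n_{k,\tau}\Big|_{\tau=0}=-\mu_k,\qquad\mu_k=\int_1^2|\chi'|\Big(1+\frac{2(k^2+\xi)}{1+\xi}\Big)d\xi .
$$

Since $\mu_1\neq\mu_2$, the inverse function theorem applies to two consecutive layers, one of each shape. Suitable parameters $\tau_1,\tau_2$ multiply the density and the velocity by any two prescribed factors close to $1$. Divide $[q,q_*]$ into $N$ equal parts by points $q_i$. Pass from $(\bar a-q_i^2,q_i)$ to $(\bar a-q_{i+1}^2,q_{i+1})$ by such a pair of layers, each layer being rescaled to fit inside the core of the previous one. All parameters are $O(1/N)$. The required bounds are invariant under dilations, so they hold for large $N$.
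\end{proof}

\subsection{A defect with no stable vortexless flow}

\begin{prop}\label{prop:trap}
Let $\bar a\in(b,1)$ and $0<q<\sqrt{\bar a/3}$. There is a smooth $a^\sharp:\R^3\to[b,1]$, equal to $\bar a$ outside a ball, with the following property. No blow-up limit $u$ of vortexless local minimizers, with $\mathcal U=\R^3$ and limiting pinning term $a^\sharp$, satisfies
\begin{equation}\label{finite}
\int_{\R^3}\Big(|\nabla(ue^{-iqy_1})|^2+(\bar a-q^2-|u|^2)^2\Big)<\infty .
\end{equation}
\end{prop}

\begin{proof}
Since $\bar a>b$, we can fix $q_*\in(q,\sqrt{\bar a/3})$ such that
$$
j_*:=q_*(\bar a-q_*^2)>j_b:=2(b/3)^{3/2}.
$$
We use a small parameter $\kappa$ and a large parameter $t$. Constants may depend on $\bar a$ and $q_*$, but not on $\kappa$ or $t$.

\step1{The pinning term}
Let $W=t^2$. Take $(n,\varphi_0)$ from Lemma~\ref{lem:accelerator}, dilated so that $(n,\nabla\varphi_0)$ is constant in $B_{4W}$. For small $\kappa$ we have $b/2\leq n\leq1$, and
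$$
\sqrt2\,|\nabla\varphi_0|\leq\varsigma\sqrt n
$$
with a constant $\varsigma<1$, because $2q_*^2<\bar a-q_*^2$. Let $\zeta:\R\to[0,1]$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
$$
\beta=(\bar a-b)\,\zeta(y_1/t)\,\zeta(|y_\perp|/W),\qquad a^\sharp=n+|\nabla\varphi_0|^2-\frac{\Delta\sqrt n}{\sqrt n}-\beta .
$$
Then $a^\sharp=\bar a-\beta$ in $B_{4W}$ and $a^\sharp=\bar a+O(\kappa)$ elsewhere, so $a^\sharp$ has values in $[b,1]$. The support of $\beta$ has measure at most $Ct^5$.

Suppose that $u$ is a blow-up limit satisfying \eqref{finite}. It is smooth. Write
$$
u=\sqrt n\,e^{i\varphi_0}v,\qquad z=1-|v|^2,\qquad j=n\nabla\varphi_0,\qquad\jj=(iu,\nabla u).
$$
Then $|v|+|\nabla v|\leq C$, both $j$ and $\jj$ are divergence free, and
\begin{equation}\label{veq}
-\diver(n\nabla v)-2ij\cdot\nabla v=n^2zv-\beta nv .
\end{equation}
By \eqref{finite}, the quantities
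$$
T_1=\int n|\partial_1v|^2,\qquad T_\perp=\int n|\nabla_\perp v|^2,\qquad V=\frac12\int n^2z^2,\qquad\EE=T_1+T_\perp+V
$$
are finite. Since $\jj-j=n(iv,\nabla v)-zj$, we have $\|\jj-j\|_{L^2}^2\leq C\EE$. Our first aim is to prove that $\EE\leq Ct^5$.

\step2{The momentum}
Let $Z=\{|v|<c_*/4\}$ and $G=\R^3\setminus Z$. The set $Z$ is bounded, since $z$ is Lipschitz and belongs to $L^2$. By \eqref{nondeg}, every ball of radius $2R_0$ contains a ball of fixed radius on which $|v|\geq c_*/2$. Poincar\'e's inequality therefore gives
\begin{equation}\label{badset}
|Z|\leq CN,\qquad N:=\int n|\nabla|v||^2 .
\end{equation}

Apply Lemma~\ref{lem:phase}, with $c=c_*\sqrt b/8$, to the approximating sequence, and pass to the limit. We obtain a function $\psi$ on $\R^3$ with $|\nabla\psi|\leq C$ and $v=|v|e^{i\psi}$ in $G$. Moreover, suitable phases $\varphi_k$ of $u_k$ converge to $\varphi_0+\psi$ locally uniformly in $G$. Set
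$$
\Pi=(iv,\nabla v)-\nabla\psi,\qquad M=2\int j\cdot\Pi .
$$
Almost everywhere in $G$ we have $\Pi=-z\nabla\psi$, and $|\Pi|\leq C$ in $Z$. Hence $\int|\Pi|\leq C\EE$.

\step3{Dilations}
Consider
$$
\mathcal R(v)=\int\Big(n|\nabla v|^2+2j\cdot\Pi+\tfrac12n^2z^2-\beta nz\Big).
$$
If $v$ and $\psi$ are changed on a compact set, then the change in $\mathcal R$ is twice the change in the energy $\int\frac12|\nabla u|^2+\frac14(a^\sharp-|u|^2)^2$. This is the computation leading to \eqref{split}, together with $\diver j=0$.

For $s=(s_1,s_2)$, let $D_s=\operatorname{diag}(e^{s_1},e^{s_2},e^{s_2})$. Let $F(s)$ be the value of $\mathcal R$ after composing $v$ and $\psi$ with $D_s^{-1}$. We claim that $\nabla F(0)=0$ and $\nabla^2F(0)\geq0$. Let $\chi_R$ be a standard cutoff. If $D_s$ is replaced by the diffeomorphism $y\mapsto y+\chi_R(y)(D_sy-y)$, these two facts follow from the equation and from \eqref{stable}. After a change of variables, the $s$-derivatives fall only on the coefficients and on the Jacobian matrix. They converge as $R\to\infty$, because $|\nabla v|^2+z^2+|\Pi|$ is integrable and $n,j,\beta$ are constant outside a ball. This proves the claim.

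The same change of variables gives
$$
F(s)=e^{2s_2-s_1}T_1+e^{s_1}T_\perp+e^{2s_2}M+e^{s_1+2s_2}V+\operatorname{Err}(s).
$$
The remainder collects the terms containing $n\circ D_s-n$, $j\circ D_s-j$, $j_\perp$, or $\beta$. The operators $y_1\partial_1$ and $y_\perp\cdot\nabla_\perp$, applied once or twice to $\beta$, give bounded functions. Together with \eqref{slow}, this shows that the first and second derivatives of $\operatorname{Err}$ at $0$ are $O(\omega)$, where
$$
\omega=\kappa\EE+t^5 .
$$
The first-order conditions read
\begin{equation}\label{pohozaev}
T_1=T_\perp+V+O(\omega),\qquad T_1+M+V=O(\omega).
\end{equation}
Using them, we find at $s=0$
$$
\partial_{11}F\leq C(\EE+\omega),\qquad\partial_{22}F=O(\omega),\qquad\partial_{12}F=-2T_\perp+O(\omega).
$$
The Hessian is nonnegative. With $\omega'=\omega+\sqrt{\omega\EE}$, we conclude that
\begin{equation}\label{derrick}
T_\perp=O(\omega'),\qquad T_1=V+O(\omega'),\qquad M=-2V+O(\omega').
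\end{equation}

\step4{Testing with the phase}
Let $k_v=|\nabla v|^2-|\nabla|v||^2$. We claim that
\begin{equation}\label{phaseid}
\int nk_v=-M/2 .
\end{equation}
Take $R$ so large that $Z\subset B_R$, and let $\psi_R$ be the mean of $\psi$ on $B_{2R}\setminus B_R$. The currents $\jj_k=|u_k|^2(\nabla\varphi_k-A_k)$ are divergence free, so they are orthogonal to $\nabla(\chi_R(\varphi_k-\varphi_0-\psi_R))$. Moreover,
$$
\jj_k\cdot\nabla\varphi_k=|\nabla_{A_k}u_k|^2-|\nabla|u_k||^2+\jj_k\cdot A_k\longrightarrow|\nabla u|^2-|\nabla|u||^2
$$
boundedly almost everywhere; recall that $\nabla u=0$ almost everywhere on $\{u=0\}$. We also have
$$
|\nabla u|^2-|\nabla|u||^2-\jj\cdot\nabla\varphi_0=nk_v+j\cdot(iv,\nabla v).
$$
Pass to the limit, and subtract the identity $\int j\cdot\nabla(\chi_R(\psi-\psi_R))=0$. This gives
$$
\int\chi_R(nk_v+j\cdot\Pi)=-\int(\psi-\psi_R)(\jj-j)\cdot\nabla\chi_R .
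$$
By Poincar\'e's inequality, the right-hand side is at most $C\|\nabla\psi\|_{L^2}\|\jj-j\|_{L^2}$, with both norms taken on $B_{2R}\setminus B_R$. It tends to $0$ as $R\to\infty$, which proves \eqref{phaseid}.

Since $N=T_1+T_\perp-\int nk_v$, we deduce from \eqref{badset}, \eqref{derrick}, and \eqref{phaseid} that $N+|Z|=O(\omega')$. It follows that
\begin{equation}\label{twoid}
\int_Gn(1-z)|\nabla\psi|^2=V+O(\omega'),\qquad\int_Gz\,j\cdot\nabla\psi=V+O(\omega').
\end{equation}

\step5{Testing with the modulus}
Take the scalar product of \eqref{veq} with $zv/\max\{|v|^2,c_*^2/16\}$ and integrate. This is justified by a cutoff, since $z$ and $\nabla v$ belong to $L^2$. The set $Z$, the terms containing $\nabla|v|$, and the term containing $\beta$ all contribute $O(\omega')$. We obtain
$$
\int_Gnz|\nabla\psi|^2+2\int_Gz\,j\cdot\nabla\psi=2V+O(\omega').
$$
Together with \eqref{twoid}, this gives $\int_Gn|\nabla\psi|^2=V+O(\omega')$. Therefore
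$$
V+O(\omega')=\int_Gz\,j\cdot\nabla\psi\leq\frac\varsigma2\int_G\Big(\frac{n^2z^2}2+n|\nabla\psi|^2\Big)\leq\varsigma V+O(\omega').
$$
As $\varsigma<1$, we have $V=O(\omega')$. By \eqref{derrick}, $\EE\leq C\omega'$, and hence $\EE\leq C\omega$. We now fix $\kappa$ small, and conclude that $\EE\leq Ct^5$.

\step6{The flux through the plate}
On the plate $\{|y_1|<t,\ |y_\perp|<W\}$ we have $a^\sharp=b$, so $\frac12\Delta|u|^2=|\nabla u|^2-|u|^2(b-|u|^2)$. With $\ell=\sqrt{b/3}$, it follows that
$$
|\jj|\leq\frac{|\nabla u|^2}{2\ell}+\frac{\ell|u|^2}2=\frac{\Delta|u|^2}{4\ell}+\frac{|u|^2(b+\ell^2-|u|^2)}{2\ell}\leq\frac{\Delta|u|^2}{4\ell}+j_b .
$$
Let $\zeta_1$ and $\zeta_2$ be smooth probability densities, compactly supported in $(-1,1)$ and in the unit disc respectively. Put $\Xi=t^{-1}W^{-2}\zeta_1(y_1/t)\zeta_2(y_\perp/W)$. Then
$$
\int\Xi\,\jj_1\leq j_b+Ct^{-2},\qquad\int\Xi\,j_1=j_* .
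$$
On the other hand, test $\diver(\jj-j)=0$ with the function $W^{-2}\zeta_2(y_\perp/W)\int_{y_1/W}^{y_1/t}\zeta_1$. It is supported in $B_{2W}$, and its gradient is $\Xi e_1+O(W^{-3})$. Thus
$$
\Big|\int\Xi\,(\jj_1-j_1)\Big|\leq CW^{-3}\int_{B_{2W}}|\jj-j|\leq CW^{-3/2}\EE^{1/2}\leq Ct^{-1/2}.
$$
Hence $j_*\leq j_b+Ct^{-1/2}$. This is false if $t$ is fixed large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

The lower bounds follow from Theorem~\ref{thm:existence}. We prove the upper bounds in three steps.

\step1{A reference solution}
Let $\gamma_*<\gamma<\alpha<1$ and $\varrho>0$. Let $\sigma_0$ be as in Proposition~\ref{prop:nested}, and assume in addition that it is constant near $\partial\Omega$. Choose $\lambda$ so small that $c_2\lambda^{\gamma_*-1}\geq(\theta\lambda)^{\gamma-1}$, and choose $r_0$ so small that $|B_{r_0}|<\varrho/2$ and $B_{r_0}(x_0)\Subset\Omega$. In the rest of the proof, constants may depend on these choices.

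For small $\ep$, take $k$ with $r_k$ comparable to $\ep|\log\ep|$, and let $\sigma=\sigma_k$. By \eqref{thetalow},
$$
\|J_\sigma\|_{L^\infty(\Omega)}\geq c\,(\ep|\log\ep|)^{\gamma-1}.
$$
By \eqref{schauder}, there is a point $\bar x$ with $\dist(\bar x,\partial\Omega)\geq cr_k$ and $|J_\sigma(\bar x)|\geq\frac12\|J_\sigma\|_{L^\infty(\Omega)}$. Fix a small $q>0$, independent of $\ep$, and set
$$
h=\frac q{\ep|J_\sigma(\bar x)|},\qquad f_0=\sqrt\sigma,\qquad Q_0=hJ_\sigma,\qquad a_0=\sigma+\ep^2|Q_0|^2-\ep^2\frac{\Delta f_0}{f_0}.
$$
Then $h\leq\ep^{-\alpha}$ for small $\ep$, and $(f_0,Q_0)$ solves \eqref{GL} with pinning term $a_0$. We have $\ep|Q_0|\leq2q$ and $\ep^2|\Delta f_0|\leq C|\log\ep|^{-2}$. If $q$ is small, then $a_0$ takes values in a fixed compact subset of $(b,1)$, and also $2q\leq\de_0$ and $2q^2<b$. Finally, $\|a_0-\sigma\|_{L^1}\leq C\ep^2h^2+o(1)=o(1)$.

\step2{Inserting the defect}
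We claim that for every small $\ep$ there is $a^\ep\in\PP_b$, with $\|a^\ep-\sigma_0\|_{L^1}\leq\varrho$, such that no $a\in\PP_b$ with $\|a-a^\ep\|_{L^1}\leq\ep^4$ admits a vortexless local minimizer at the field $h$.

Suppose that this fails along a sequence $\ep\to0$. Pass to a subsequence along which $\sigma(\bar x)+q^2$ converges to some $\bar a\in(b,1)$. Rotate coordinates so that $\ep Q_0(\bar x)=-qe_1$. Since $r_k/\ep\to\infty$, estimate \eqref{schauder} and the bounds on $\nabla\sigma$ and $\nabla^2\sigma$ give
$$
(f_0^2,\ \ep\nabla f_0,\ \ep Q_0,\ a_0)(\bar x+\ep y)\longrightarrow(\bar a-q^2,\ 0,\ -qe_1,\ \bar a)
$$
locally uniformly in $y\in\R^3$.

Take $a^\sharp$ from Proposition~\ref{prop:trap}, and let $R$ be such that $a^\sharp=\bar a$ outside $B_R$. Define $a^\ep(\bar x+\ep y)=a^\sharp(y)$ for $|y|<R$, and $a^\ep=a_0$ elsewhere. Then $\|a^\ep-\sigma_0\|_{L^1}\leq\varrho$ for small $\ep$. By assumption, there is $a\in\PP_b$ with $\|a-a^\ep\|_{L^1}\leq\ep^4$ which admits a vortexless local minimizer.

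Since $\int_\Omega(a-a_0)^2\leq CR^3\ep^3$, Proposition~\ref{prop:rigidity} gives $\EE\leq CR^3\ep$. Blow up at $\bar x$. The limiting pinning term is $a^\sharp$. Rescaling divides $\EE$ by $\ep$, so by Fatou's lemma the blow-up limit satisfies \eqref{finite}. This contradicts Proposition~\ref{prop:trap}, and the claim is proved.

\step3{Conclusion}
The admissible weights $\sigma_0$ are dense in $\PP_b$. Indeed, start from a smooth $\sigma:\overline\Omega\to(b,1)$ that is constant near $\partial\Omega$. Since $\Hex\not\equiv0$ in $\Omega$, the field $J_\sigma$ is nonzero on some arbitrarily small ball $B\Subset\Omega$. Let $\sigma'$ equal $m$ in $B$ and $\sigma$ elsewhere. If $J_{\sigma'}$ vanished in $B$, it would solve \eqref{london} for the weight $\sigma$, which is impossible by uniqueness. A close enough smooth approximation of $\sigma'$, equal to $m$ in $B$, is therefore admissible.

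In particular an admissible weight exists. Step 2 then gives $\inf_a\Hsh(\ep,a)\leq\ep^{-\alpha}$ for every $\alpha>\gamma_*$ and all small $\ep$. This proves (a).

For an integer $N\geq1$, let $\mathcal O_N$ be the interior in $\PP_b$ of the set
$$
\{a\in\PP_b\mid\Hsh(\ep,a)\leq\ep^{-\gamma_*-1/N}\text{ for some }\ep<1/N\}.
$$
By Step 2 and the density just proved, $\mathcal O_N$ is dense. The space $\PP_b$ is complete for the $L^1$ metric, so $\bigcap_N\mathcal O_N$ is a dense $G_\delta$ set by Baire's theorem. Its elements satisfy (b). \qed

\end{document}
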